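\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dnormf}[1]{{\wr\!\wr}\,#1\,{\wr\!\wr}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks[4]

\begin{document}

\title{On champions and optimal couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $d$ players, who share randomness but cannot communicate, sample from distributions $p_1,\dotsc,p_d$ and wish to obtain the same value. If they pick the componentwise maxima of a suitable max-stable model, they agree exactly when the model has a champion. This happens with probability at least $\sum_\omega\min_ip_i(\omega)/\sum_\omega\max_ip_i(\omega)$. We prove that this guarantee is the best possible one for every $d$, even if the overlaps of all subfamilies of $p_1,\dotsc,p_d$ are prescribed exactly. In particular, every disagreement bound for pairs is at least $2x/(1+x)$ at every point $x$, which solves an open problem of Angel and Spinka, and the least disagreement bound for $d$-tuples is $dx/(1+(d-1)x)$. The proof rests on an extremal property of champions: players who see overlapping parts of an iid sample, and who want to select the same observation, cannot do better than to select their largest one.
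\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection*{Preliminaries}

Put $[d]:=\{1,\dotsc,d\}$. Operations and inequalities for vectors are understood componentwise. A \emph{generator} is a random vector $\bm Z\geq\bm 0$ in $\R^d$ with $E(Z_i)=1$, $i\in[d]$. It defines a \emph{$D$-norm} and a \emph{dual $D$-norm function} by
\[
\norm{\bm x}_D:=E\Big(\max_{i\in[d]}\abs{x_i}Z_i\Big),\qquad
\dnormf{\bm x}_D:=E\Big(\min_{i\in[d]}\abs{x_i}Z_i\Big),\qquad \bm x\in\R^d,
\]
and a standard max-stable random vector $\bm\eta$ by $P(\bm\eta\leq\bm x)=\exp(-\norm{\bm x}_D)$, $\bm x\leq\bm 0$.

An observation in a sample of random vectors is a \emph{champion} if it exceeds all the others in every component. \citet[Theorem 3.1 and Lemma 3.3]{dfz15} compute the probability that a champion exists by singling out one candidate and integrating out its competitors. For iid observations whose copula is in the max-domain of attraction of $\bm\eta$, this probability converges to the \emph{extremal concurrence probability}
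\begin{equation}\label{eq:concurrence}
E\left(\dnormf{\bm\eta}_D\right)=E\left(\norm{1/\bm Z}_D^{-1}1_{\{\bm Z>\bm 0\}}\right),
\end{equation}
a quantity introduced by \citet{drs18}. Identity \eqref{eq:concurrence} holds for every generator.

Now let $\bm p=(p_1,\dotsc,p_d)$ be a tuple of probability distributions on a finite set $\Omega$. If $\omega$ is uniformly distributed on $\Omega$, then $\bm Z=\abs\Omega\bm p(\omega)$ is a generator. We denote the corresponding functions by
\[
\norm{\bm x}_{\bm p}=\sum_{\omega\in\Omega}\max_{i\in[d]}\abs{x_i}p_i(\omega),\qquad
\dnormf{\bm x}_{\bm p}=\sum_{\omega\in\Omega}\min_{i\in[d]}\abs{x_i}p_i(\omega).
\]
The \emph{overlap profile} $\chi(\bm p)$ is the family of numbers
\[
\chi_T(\bm p):=\sum_{\omega\in\Omega}\min_{i\in T}p_i(\omega),\qquad\emptyset\neq T\subset[d].
\]
In particular, $1-\chi_{\{i,j\}}(\bm p)$ is the total variation distance between $p_i$ and $p_j$. By inclusion-exclusion, the profile determines the ratio
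\[
J(\bm p):=\frac{\dnormf{\bm 1}_{\bm p}}{\norm{\bm 1}_{\bm p}}=\frac{\sum_\omega\min_ip_i(\omega)}{\sum_\omega\max_ip_i(\omega)},\qquad \bm 1=(1,\dotsc,1).
\]

\subsection*{Outline and terminology}

This paper applies champions to the problem of coupling many distributions at once. A \emph{sampling scheme} on $\Omega$ is a family of random variables $X_i(p)$ on one probability space, indexed by the players $i\in[d]$ and the distributions $p$ on $\Omega$, such that $X_i(p)$ has distribution $p$. It is a \emph{coupling} if $X_i(p)=X(p)$ does not depend on $i$. The \emph{agreement probability} of the scheme at $\bm p$ is
\[
P\left(X_1(p_1)=\dots=X_d(p_d)\right).
\]
It is at most $\chi_{[d]}(\bm p)$, but in general this value cannot be attained for all $\bm p$ simultaneously. On the other hand, there are couplings which achieve at least $J(\bm p)$ for all $\bm p$. They go back to the MinHash method of \citet{broder97} and to \citet{kt02} and \citet{hol09}; see \citet[Section 2]{as21} for general $d$.

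Let $d\geq2$. We call $f:[0,1]\to[0,1]$ a \emph{disagreement bound of order $d$} if every finite collection of distributions on a finite set has a coupling under which any $d$ of its members satisfy
\[
P\left(X(p_1),\dotsc,X(p_d)\text{ are not all equal}\right)\leq f\left(1-\chi_{[d]}(\bm p)\right).
\]
For $d=2$ this notion is due to \citet{as21}. They admit arbitrary distributions, so a bound in their sense is also one in ours. They observe that
\[
F_d(x):=\frac{dx}{1+(d-1)x}
\]
is a bound of order $d$, and they pose the open problem whether every bound of order two satisfies $f(x)\geq F_2(x)$ for all $x$.

The closest results are as follows. \citet{bghkrs20} prove $f\geq F_2$ for nondecreasing $f$, by giving the two players independent random sets. Without monotonicity, \citet{as21} prove $f(x)\geq F_2(x)$ for $x=1/n$, $x=1-1/n$ and some other rational numbers. They also show that $f\leq F_2$ on an open interval forces equality there. For general $d$, they show that $J$ cannot be improved for the uniform distributions on the complements of singletons. \citet{mj18} prove, for pairs, that the coupling in Proposition \ref{prop:champion_coupling} below is Pareto optimal. This does not exclude a gain at one distance which is paid for at another.

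We show that $J$ is the optimal guarantee for every $d$ and every overlap profile, and that $F_d$ is the pointwise least disagreement bound of order $d$. Our approach is to bound the agreement probability for arbitrary ways of selecting an observation by a champion probability. In Section \ref{sec:admissible}, we find a system of inequalities that is preserved when the competitors of a candidate are integrated out one by one. Section \ref{sec:selection} uses it to prove that selecting the maximum is optimal for every pattern of overlapping samples. The results on couplings are derived in Section \ref{sec:couplings}.

\section{Selection rules and admissible pairs}\label{sec:admissible}

Let $I=(0,1]$ be equipped with the Lebesgue measure $\lambda$. Integrals without a specified domain are taken over $I$, and all sets and functions are Borel measurable. For a vector $\bm x$, we denote by $\bm x_{-j}$ the vector with the $j$-th component deleted.

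A \emph{selection rule} of order $a\in\N$ is a function $h:I\times I^{a-1}\to\{0,1\}$, written $h(x;\bm y)$, which is symmetric in the components of $\bm y$ and satisfies
\begin{equation}\label{eq:rule}
\sum_{j=1}^ah(x_j;\bm x_{-j})\leq1,\qquad\bm x\in I^a.
\end{equation}
We say that $x$ is \emph{selected} from the sample $(x,\bm y)$ if $h(x;\bm y)=1$. Thus a rule sees an unordered sample and selects at most one of its points. The \emph{champion rule} is given by $h(x;\bm y)=1$ iff $x$ exceeds all components of $\bm y$.

The aim of this section is the following inequality.

\begin{prop}\label{prop:mixed_norm}
Let $h$ be a selection rule of order $a$, and let $0<W_0\leq W_1\leq\dots\leq W_a$. Put $k_j:=W_j/W_{j-1}$, $h_0:=h$,
\[
h_j(x;\bm y):=\int h_{j-1}(x;u,\bm y)^{k_j}\dd u,\qquad\bm y\in I^{a-1-j},\quad j=1,\dotsc,a-1,
\]
and $h_a:=\int h_{a-1}(x)^{k_a}\dd x$. Then
\[
h_a\leq\Bigg(\sum_{j=1}^a\frac{W_a}{W_j}\Bigg)^{-1},
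\]
with equality for the champion rule.
\end{prop}

In the proof we follow two functions, one for the candidate and one for those competitors that have not yet been integrated out. Let $M\geq0$ be a real number. We call a pair $(g,s)$ of functions $I\to[0,1]$ \emph{$M$-admissible} if
\begin{equation}\label{eq:admissible}
(M+1)\int_Bg\dd\lambda+\int\max\left(s,(1-\lambda(B))^M1_{B^c}\right)\dd\lambda\leq1\qquad\text{for all }B\subset I,
\end{equation}
where $0^0:=1$. Clearly, a pair remains admissible if $s$ is replaced by a smaller nonnegative function. For $M=0$, condition \eqref{eq:admissible} reads $\int_B(g+s)\dd\lambda\leq\lambda(B)$. Hence $(g,s)$ is $0$-admissible iff $g+s\leq1$ almost everywhere.

\begin{rem}
For an integer $M$, think of a uniform sample of size $M+1$ from which either one point or an outside option is selected. Given that $x$ belongs to the sample, let $g(x)$ be the probability that $x$ is selected, and $s(x)$ the probability of the outside option. With $s$ replaced by zero, \eqref{eq:admissible} says that a point of $B$ can only be selected if the sample meets $B$. For $M=1$, this is the continuous form of the condition of \citet{landau53} on the scores of a tournament. The term $s$ is what makes an induction possible.
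\end{rem}

Admissibility is stable under the two operations that occur in Proposition \ref{prop:mixed_norm}. We start with integration.

\begin{lemma}\label{lem:integration}
Let $G,S:I^2\to[0,1]$ be such that the pair
\[
\left(G(\cdot,u),\ G(u,\cdot)+S(\cdot,u)\right)
\]
is $M$-admissible for every $u\in I$. Put $g:=\int G(\cdot,u)\dd u$ and $s:=\int S(\cdot,u)\dd u$. Then $(g,s)$ is $(M+1)$-admissible.
\end{lemma}

\begin{proof}
Fix $B\subset I$ and put $c:=(1-\lambda(B))^M$. We claim that for every $u\in I$
\begin{multline*}
(M+1)\int_BG(x,u)\dd x+1_B(u)\int G(u,x)\dd x\\
+\int\max\left(S(x,u),c1_{B^c}(x)1_{B^c}(u)\right)\dd x\leq1.
\end{multline*}
For $u\in B$, this follows from \eqref{eq:admissible} applied with the set $I$. For $u\notin B$, it follows from \eqref{eq:admissible} applied with the set $B$, after dropping $G(u,\cdot)$. Now integrate over $u$. The first two terms add up to $(M+2)\int_Bg\dd\lambda$. Since the integral of a maximum is at least the maximum of the integrals, the third term gives at least
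\[
\int\max\left(s(x),c(1-\lambda(B))1_{B^c}(x)\right)\dd x.
\]
This is \eqref{eq:admissible} for $M+1$.
\end{proof}

\begin{lemma}\label{lem:power}
If $(g,s)$ is $M$-admissible and $k\geq1$ is real, then $(g^k,s^k)$ is $kM$-admissible.
\end{lemma}

\begin{proof}
The cases $M=0$ and $k=1$ are obvious, so let $M>0$ and $k>1$. It suffices to show that every $M$-admissible pair satisfies
\begin{equation}\label{eq:total}
(kM+1)\int g^k\dd\lambda+\int s^k\dd\lambda\leq1.
\end{equation}
Indeed, fix $B$ and put $\tilde g:=g1_B$ and $\tilde s:=\max(s,(1-\lambda(B))^M1_{B^c})$. Condition \eqref{eq:admissible} for $(\tilde g,\tilde s)$ and a set $B'$ follows from that for $(g,s)$ and the set $B\cap B'$. Hence $(\tilde g,\tilde s)$ is $M$-admissible, and \eqref{eq:total} for this pair is the required inequality for $(g^k,s^k)$ and $B$.

In order to prove \eqref{eq:total}, define
\[
\sigma(t):=(1-t)^M,\quad t\in[0,1],\qquad z(t):=\frac{\lambda(s>\sigma(t))}{1-t},\quad t\in[0,1).
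\]
The function $z$ is nondecreasing, and $z(0)=0$. For $\kappa\geq1$ and $t\in[0,1]$, the substitution $r=\sigma(u)$ yields
\begin{equation}\label{eq:layers}
\int\left(s^\kappa-\sigma(t)^\kappa\right)_+\dd\lambda=\int_{\sigma(t)}^1\kappa r^{\kappa-1}\lambda(s>r)\dd r=\kappa M\int_0^t\sigma(u)^\kappa z(u)\dd u.
\end{equation}
Let $g^*$ be the nonincreasing rearrangement of $g$. As $\lambda$ has no atoms, there is for each $t\in[0,1]$ a set $B$ with $\lambda(B)=t$ and $\int_Bg\dd\lambda=\int_0^tg^*\dd\lambda$. We insert it into \eqref{eq:admissible} and use
\[
\max(s,\sigma(t)1_{B^c})\geq(s-\sigma(t))_++\sigma(t)1_{B^c}.
\]
Together with \eqref{eq:layers} for $\kappa=1$, this gives
\begin{equation}\label{eq:psi}
\begin{split}
(M+1)\int_0^tg^*\dd\lambda\leq\Psi(t)&:=1-(1-t)\sigma(t)-\int(s-\sigma(t))_+\dd\lambda\\
&\phantom{:}=\int_0^t\sigma(u)\left(M+1-Mz(u)\right)\dd u.
\end{split}
\end{equation}

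Next we choose a point at which this bound is truncated. The function
\[
\Delta(t):=\Psi(t)-\Psi(1)=\int\min(s,\sigma(t))\dd\lambda-(1-t)\sigma(t)
\]
is continuous on $[0,1]$, with $\Delta(0)\leq0$ and $\Delta(1)=0$. Put $t_1:=\sup\{t\in[0,1):z(t)\leq1\}$. For $t_1<t<1$ we have $\lambda(s>\sigma(t))>1-t$ and, thus, $\Delta(t)\geq0$. Therefore $\Delta(t_1)\geq0$, whether $t_1<1$ or $t_1=1$. Consequently, there is $t_0\in[0,t_1]$ with
\[
\Delta(t_0)=0\qquad\text{and}\qquad 0\leq z\leq1\text{ on }[0,t_0).
\]
Define
\[
\psi:=\sigma\Big(1-\frac{Mz}{M+1}\Big)\text{ on }[0,t_0),\qquad\psi:=0\text{ on }[t_0,1].
\]
Then $\psi\geq0$, and $\int_0^tg^*\dd\lambda\leq\int_0^t\psi\dd\lambda$ for all $t\in[0,1]$. For $t\leq t_0$ this is \eqref{eq:psi}. For $t>t_0$ it follows from \eqref{eq:psi} at the point $1$, because $\Psi(1)=\Psi(t_0)$. The superlevel sets of $(g^*)^{k-1}$ are intervals starting at zero. Integrating over the levels and applying H\"older's inequality, we obtain
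\[
\int(g^*)^k\dd\lambda\leq\int(g^*)^{k-1}\psi\dd\lambda\leq\Big(\int(g^*)^k\dd\lambda\Big)^{1-1/k}\Big(\int\psi^k\dd\lambda\Big)^{1/k},
\]
and hence
\begin{equation}\label{eq:g_bound}
\int g^k\dd\lambda\leq\int_0^{t_0}\sigma^k\Big(1-\frac{Mz}{M+1}\Big)^k\dd\lambda.
\end{equation}
On the other hand, $\Delta(t_0)=0$ and \eqref{eq:layers} for $\kappa=k$ imply
\begin{equation}\label{eq:s_bound}
\begin{split}
\int s^k\dd\lambda&\leq\sigma(t_0)^{k-1}\int\min(s,\sigma(t_0))\dd\lambda+\int\left(s^k-\sigma(t_0)^k\right)_+\dd\lambda\\
&=(1-t_0)^{kM+1}+kM\int_0^{t_0}\sigma^kz\dd\lambda.
\end{split}
\end{equation}
Finally, we have
\[
(kM+1)\Big(1-\frac{M\zeta}{M+1}\Big)^k+kM\zeta\leq kM+1,\qquad\zeta\in[0,1].
\]
Indeed, the left-hand side is convex in $\zeta$, equality holds at $\zeta=0$, and the case $\zeta=1$ is Bernoulli's inequality $kM+1\leq(M+1)^k$. By \eqref{eq:g_bound} and \eqref{eq:s_bound}, the left-hand side of \eqref{eq:total} is therefore at most
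\[
(1-t_0)^{kM+1}+(kM+1)\int_0^{t_0}(1-t)^{kM}\dd t=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mixed_norm}]
Put $M_j:=\sum_{l=1}^jW_j/W_l$, so that $M_0=0$ and $M_j=k_jM_{j-1}+1$. Each $h_j(x;\bm y)$ is symmetric in the components of $\bm y$. We show by induction on $j=0,\dotsc,a-1$ that, for every $\bm y\in I^{a-1-j}$, the pair
\begin{equation}\label{eq:pair}
\Big(h_j(\cdot\,;\bm y),\ \sum_{l=1}^{a-1-j}h_j(y_l;\cdot,\bm y_{-l})\Big)
\end{equation}
is $M_j$-admissible. For $j=0$ this follows from \eqref{eq:rule}.

Let $j\geq1$, fix $\bm y\in I^{a-1-j}$, and put
\[
G(x,u):=h_{j-1}(x;u,\bm y)^{k_j},\qquad S(x,u):=\sum_lh_{j-1}(y_l;x,u,\bm y_{-l})^{k_j}.
\]
The induction hypothesis for the vector $(u,\bm y)$ states that
\[
\Big(h_{j-1}(\cdot\,;u,\bm y),\ h_{j-1}(u;\cdot,\bm y)+\sum_lh_{j-1}(y_l;\cdot,u,\bm y_{-l})\Big)
\]
is $M_{j-1}$-admissible. Raise both functions to the power $k_j\geq1$. The $k_j$-th power of a sum of nonnegative numbers is at least the sum of their $k_j$-th powers. Thus, by Lemma \ref{lem:power}, the pair $(G(\cdot,u),G(u,\cdot)+S(\cdot,u))$ is $k_jM_{j-1}$-admissible for every $u$. Lemma \ref{lem:integration} now shows that \eqref{eq:pair} is $M_j$-admissible.

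In particular, $(h_{a-1},0)$ is $M_{a-1}$-admissible. One more application of Lemma \ref{lem:power}, and \eqref{eq:admissible} with $B=I$, give $M_ah_a\leq1$.

For the champion rule, induction shows for $j\leq a-1$ that $h_j(x;\bm y)=x^{M_j}$ if $x$ exceeds all components of $\bm y$, and $h_j(x;\bm y)=0$ otherwise. Hence $h_a=1/M_a$.
\end{proof}

\section{The optimality of the champion rule}\label{sec:selection}

Throughout this section, $A_1,\dotsc,A_d$ are nonempty finite sets, and
\[
a_i:=\abs{A_i},\qquad C:=\bigcap_{i=1}^dA_i,\qquad V:=\bigcup_{i=1}^dA_i,\qquad N:=\abs V.
\]
Let $U_v$, $v\in V$, be independent and uniformly distributed on $I$. Player $i$ sees the values $U_v$, $v\in A_i$, but not their indices, and applies a selection rule $h^{(i)}$ of order $a_i$. The probability that all players select the observation with index $o\in C$ is
\[
\pi_o:=E\Bigg(\prod_{i=1}^dh^{(i)}\left(U_o;(U_v)_{v\in A_i\setminus\{o\}}\right)\Bigg).
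\]
If they all use the champion rule, this is the probability $1/N$ that $U_o$ is the largest of $N$ iid observations. Other rules may differ from player to player, and they may be tailored to the way in which the sets $A_i$ intersect. The next result shows that this is of no use.

\begin{theorem}\label{thm:selection}
For arbitrary selection rules $h^{(1)},\dotsc,h^{(d)}$ and every $o\in C$, we have $\pi_o\leq1/N$. Consequently,
\[
P(\textnormal{all players select the same observation})=\sum_{o\in C}\pi_o\leq\frac{\abs{A_1\cap\dots\cap A_d}}{\abs{A_1\cup\dots\cup A_d}},
\]
with equality if all players use the champion rule.
\end{theorem}

We separate the players by applying H\"older's inequality to one variable at a time, as in \citet{bp61} and \citet{finner92}. The exponents have to be chosen such that nothing is lost for the champion rule. They are provided by the following lemma, which is the familiar first order condition for a log-optimal portfolio, cf.\ \citet[Chapter 16]{ct06}.

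\begin{lemma}\label{lem:weights}
There are $w_1,\dotsc,w_d\geq0$ with sum one such that $W(v):=\sum_{i:\,v\in A_i}w_i$ is positive for all $v\in V$, and
\[
\sum_{v\in A_i}\frac1{W(v)}=N\qquad\text{whenever }w_i>0.
\]
\end{lemma}

\begin{proof}
Choose a probability vector $(w_1,\dotsc,w_d)$ that maximizes $\prod_{v\in V}W(v)$. The maximum is positive, since the product is positive for equal weights. The partial derivative of $\sum_v\log W(v)$ with respect to $w_i$ is $\Lambda_i:=\sum_{v\in A_i}1/W(v)$. Mass can be shifted in both directions between two positive weights, so $\Lambda_i$ has the same value for all $i$ with $w_i>0$. This value is $\sum_iw_i\Lambda_i=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
Take the weights from Lemma \ref{lem:weights} and put $L:=\{i:w_i>0\}$. As $W(o)=1$ is the largest value of $W$, we can enumerate $V=\{v_1,\dotsc,v_N\}$ such that
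\[
W(v_1)\leq\dots\leq W(v_N),\qquad v_N=o.
\]
For $i\in L$, put $W_{i,0}:=w_i$, and let $W_{i,1},\dotsc,W_{i,a_i}$ be the values of $W$ on $A_i$, listed in the order of this enumeration. Then
\[
0<W_{i,0}\leq W_{i,1}\leq\dots\leq W_{i,a_i}=1.
\]
Let $h^{(i)}_0,\dotsc,h^{(i)}_{a_i}$ be obtained from $h^{(i)}$ and these numbers as in Proposition \ref{prop:mixed_norm}. For $m=0,\dotsc,N$, define
\[
\Phi_{i,m}:=\left(h^{(i)}_j\right)^{w_i/W_{i,j}},\qquad\text{where }j=\abs{A_i\cap\{v_1,\dotsc,v_m\}}.
\]
For $m<N$ we regard $\Phi_{i,m}$ as a function of the variables $u_v$, $v\in A_i\setminus\{v_1,\dotsc,v_m\}$, with $u_o$ as the first argument. For $m=N$ it is a constant. We claim that
\begin{equation}\label{eq:hoelder}
\int\prod_{i\in L}\Phi_{i,m-1}\dd u_{v_m}\leq\prod_{i\in L}\Phi_{i,m},\qquad m=1,\dotsc,N.
\end{equation}
If $v_m\notin A_i$, then $\Phi_{i,m-1}=\Phi_{i,m}$ does not depend on $u_{v_m}$. To the remaining factors we apply H\"older's inequality with the exponents $W(v_m)/w_i$, whose reciprocals add up to one. If $v_m$ is the $j$-th element of $A_i$, then $W(v_m)=W_{i,j}$, and the norm of the $i$-th factor is
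\[
\Big(\int\left(h^{(i)}_{j-1}\right)^{W_{i,j}/W_{i,j-1}}\dd u_{v_m}\Big)^{w_i/W_{i,j}}=\Phi_{i,m}.
\]
This proves \eqref{eq:hoelder}.

We have $\Phi_{i,0}=h^{(i)}$ for $i\in L$, and $h^{(i)}\leq1$ for $i\notin L$. Integrating successively over $u_{v_1},\dotsc,u_{v_N}$, we conclude from \eqref{eq:hoelder}, Proposition \ref{prop:mixed_norm} and Lemma \ref{lem:weights} that
\[
\pi_o\leq\prod_{i\in L}\left(h^{(i)}_{a_i}\right)^{w_i}\leq\prod_{i\in L}\Bigg(\sum_{v\in A_i}\frac1{W(v)}\Bigg)^{-w_i}=\frac1N.\qedhere
\]
\end{proof}

\begin{exam}[Sunflowers]
Suppose that the sets $A_i\setminus C$ are disjoint and have sizes $m_i\geq1$. Then the weights are $w_i=m_i/(m_1+\dots+m_d)$. For $d=2$ and $\abs C=m_1=m_2=1$, the theorem reduces to the classical fact that the transitive tournament maximizes the sum of the squared scores. As soon as $\abs C\geq2$, the samples of the players remain dependent given the candidate, and the scores alone no longer determine $\pi_o$.
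\end{exam}

We now pass to a finite ground set. A \emph{choice function} of order $a$ on $[n]$ assigns to each $A\subset[n]$ with $\abs A=a$ an element of $A$.

\begin{cor}\label{cor:finite}
Let $n\geq N$, let $c_i$ be a choice function of order $a_i$ on $[n]$, $i\in[d]$, and let $\varphi:V\to[n]$ be a uniformly distributed injection. Then
\[
P\left(c_1(\varphi(A_1))=\dots=c_d(\varphi(A_d))\right)\leq\frac{\abs C}N\prod_{j=1}^{N-1}\Big(1-\frac jn\Big)^{-1}.
\]
\end{cor}

\begin{proof}
Put $h^{(i)}(x;\bm y):=1$ if the numbers $\lceil nx\rceil,\lceil ny_1\rceil,\dotsc,\lceil ny_{a_i-1}\rceil$ are distinct and $c_i$ chooses $\lceil nx\rceil$ among them, and $h^{(i)}(x;\bm y):=0$ otherwise. This is a selection rule. The map $v\mapsto\lceil nU_v\rceil$ is injective with probability $\prod_{j=1}^{N-1}(1-j/n)$, and given this event it is distributed as $\varphi$. Now apply Theorem \ref{thm:selection}.
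\end{proof}

\begin{rem}
The choice functions $c_i(A)=\min A$, that is, the MinHash method, achieve $\abs C/N$. MinHash is therefore optimal up to a factor $1+O(1/n)$ for every fixed intersection pattern of any number of sets. For $d=2$ and $a_1=a_2=\abs C+1$, exact optimality is proved in \citet[Section 3]{bghkrs20}. In general the factor cannot be omitted: a strategy of Rivest, described in the same section, achieves $1/\max(a_1,a_2)$ if $d=2$, $\abs C=1$ and $n=N$.
\end{rem}

\section{Optimal couplings of probability distributions}\label{sec:couplings}

\subsection*{The champion coupling}

Let $\Omega$ be a finite set, and let $E_\omega$, $\omega\in\Omega$, be independent standard exponential random variables. For a distribution $p$ on $\Omega$, denote by $X(p)$ the almost surely unique point at which $p(\omega)/E_\omega$ is maximal. Then, almost surely, $X(p_1)=\dots=X(p_d)$ iff there is a champion among the random vectors $\bm p(\omega)/E_\omega$, $\omega\in\Omega$. We therefore call this family the \emph{champion coupling}. It is also known as the Gumbel coupling, and it is the discrete case of the Poisson functional representation of \citet{leg18}.

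The following proposition is known in a different notation, see \citet{mj18} for $d=2$ and \citet[Section 2]{as21}. We include the short proof.

\begin{prop}\label{prop:champion_coupling}
The random variable $X(p)$ has distribution $p$. If $\bm\eta$ is standard max-stable with $D$-norm $\norm\cdot_{\bm p}$, then
\[
P\left(X(p_1)=\dots=X(p_d)\right)=E\left(\dnormf{\bm\eta}_{\bm p}\right)\geq J(\bm p).
\]
\end{prop}

\begin{proof}
Only a point $\omega$ with $\bm p(\omega)>\bm 0$ can provide the champion. Conditioning on $E_\omega=t$, we see that it does so with probability
\[
\int_0^\infty e^{-t}\prod_{\omega'\neq\omega}\exp\Big(-t\max_{i\in[d]}\frac{p_i(\omega')}{p_i(\omega)}\Big)\dd t=\frac1{\norm{1/\bm p(\omega)}_{\bm p}}\geq\frac{\min_ip_i(\omega)}{\norm{\bm 1}_{\bm p}}.
\]
For $d=1$ this probability is $p_1(\omega)$, which proves the first assertion. The second one follows by summation over $\omega$ and \eqref{eq:concurrence}.
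\end{proof}

Our main result is the converse. It applies to all sampling schemes, including those that are designed for one particular overlap profile.

\begin{theorem}\label{thm:main}
Let $\bm p$ be a $d$-tuple of distributions on a finite set, and let $\eps>0$. There are a finite set $\Omega'$ and a finite family $\mathcal Q$ of $d$-tuples of distributions on $\Omega'$, with
\[
\chi(\bm q)=\chi(\bm p)\qquad\text{for all }\bm q\in\mathcal Q,
\]
such that every sampling scheme on $\Omega'$ satisfies
\[
\min_{\bm q\in\mathcal Q}P\left(X_1(q_1)=\dots=X_d(q_d)\right)\leq J(\bm p)+\eps.
\]
\end{theorem}

The family $\mathcal Q$ is built from the following numbers. For $\emptyset\neq R\subset[d]$, let
\[
\tau_R:=\sum_{\omega}\lambda\left(\left\{t\in I:\ \{i:p_i(\omega)\geq t\}=R\right\}\right).
\]
Then
\begin{equation}\label{eq:cells}
\chi_T(\bm p)=\sum_{R\supset T}\tau_R,\qquad\sum_{R\ni i}\tau_R=1,\qquad J(\bm p)=\frac{\tau_{[d]}}{\sum_R\tau_R}.
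\end{equation}
All tuples in $\mathcal Q$ will have the $D$-norm $\sum_R\tau_R\max_{i\in R}\abs{x_i}$. It belongs to the Tawn-Molchanov model with the same extremal coefficients as $\norm\cdot_{\bm p}$, see \citet{ss15}. By \eqref{eq:concurrence}, the extremal concurrence probability of this model is $J(\bm p)$. Thus, the best agreement probability that can be guaranteed for a given profile is the extremal concurrence probability of the corresponding Tawn-Molchanov model.

The passage from a scheme to deterministic choice functions in the following proof is the one used by \citet{bghkrs20}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K\geq2^d$ be an integer. Choose disjoint sets $V_R$ of sizes $\lfloor K\tau_R\rfloor$, $\emptyset\neq R\subset[d]$, and put $A_i:=\bigcup_{R\ni i}V_R$. By \eqref{eq:cells}, we have $\abs{A_i}\geq K-2^{d-1}>0$. In the notation of Section \ref{sec:selection}, $C=V_{[d]}$ and
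\begin{equation}\label{eq:ratio}
\frac{\abs C}N=\frac{\lfloor K\tau_{[d]}\rfloor}{\sum_R\lfloor K\tau_R\rfloor}\to_{K\to\infty}J(\bm p).
\end{equation}
For $n\geq N$, let $\Omega'$ consist of $[n]$ and one additional point $\omega_R$ for each $R$. Given $i\in[d]$ and $A\subset[n]$ with $\abs A=a_i$, let $q_{i,A}$ put the mass $1/K$ on each point of $A$, and the mass
\[
\tau_R-\frac{\lfloor K\tau_R\rfloor}K\in\Big[0,\frac1K\Big)
\]
on $\omega_R$ for each $R\ni i$. By \eqref{eq:cells}, this is a probability distribution. Let $\mathcal Q$ be the family of all tuples
\[
\bm q^\varphi:=\left(q_{1,\varphi(A_1)},\dotsc,q_{d,\varphi(A_d)}\right),\qquad\varphi:V\to[n]\text{ injective}.
\]
On the set $\varphi(V_R)\cup\{\omega_R\}$, the components of $\bm q^\varphi$ with $i\in R$ coincide and have total mass $\tau_R$, while the others vanish. Hence $\chi_T(\bm q^\varphi)=\sum_{R\supset T}\tau_R=\chi_T(\bm p)$ for all $T$.

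Now consider a sampling scheme on $\Omega'$. With probability one, each of the finitely many random variables $X_i(q_{i,A})$ lies in the support of $q_{i,A}$. Define random choice functions by
\[
c_i(A):=\begin{cases}X_i(q_{i,A}),&\text{if }X_i(q_{i,A})\in A,\\ \min A,&\text{otherwise}.\end{cases}
\]
Suppose that the players agree at $\bm q^\varphi$. If their common value lies in $[n]$, then $c_1(\varphi(A_1))=\dots=c_d(\varphi(A_d))$. Otherwise it equals $\omega_{[d]}$, and the first player obtains this value with probability less than $1/K$. Let $\varphi$ be uniformly distributed and independent of the scheme. Applying Corollary \ref{cor:finite} conditionally on $c_1,\dotsc,c_d$, we find that the agreement probability at $\bm q^\varphi$, averaged over $\varphi$, is at most
\[
\frac{\abs C}N\prod_{j=1}^{N-1}\Big(1-\frac jn\Big)^{-1}+\frac1K.
\]
By \eqref{eq:ratio}, this is at most $J(\bm p)+\eps$ if first $K$ and then $n$ is chosen large enough. These choices do not depend on the scheme.
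\end{proof}

\begin{exam}[Bernoulli model]\label{exam:bernoulli}
Let $\beta\in(0,1]$ and $\tau_R=\beta^{\abs R-1}(1-\beta)^{d-\abs R}$. Then $\chi_T=\beta^{\abs T-1}$, and the optimal guarantee is
\[
J=\frac{\beta^d}{1-(1-\beta)^d}.
\]
This is the limiting profile of the uniform distributions on $d$ independent random sets of density $\beta$, the instances used for $d=2$ by \citet{bghkrs20}. For two players, every profile with $\chi_{\{1,2\}}>0$ is of this form. For $d\geq3$, these profiles form only a curve in the polytope of all profiles, which has dimension $2^d-d-1$.
\end{exam}

\subsection*{Disagreement bounds}

Theorem \ref{thm:main} and Proposition \ref{prop:champion_coupling} determine the optimal guarantee under any promise that can be expressed in terms of the overlap profile: it is the infimum of $J$ over the profiles allowed by the promise. In particular, we can characterize all disagreement bounds. The case $d=2$ solves the problem of \citet{as21}.

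\begin{cor}\label{cor:disagreement}
Let $d\geq2$. A function $f:[0,1]\to[0,1]$ is a disagreement bound of order $d$ iff
\[
f(x)\geq F_d(x)=\frac{dx}{1+(d-1)x}\qquad\text{for all }x\in[0,1].
\]
\end{cor}

Neither monotonicity nor any other regularity of $f$ is assumed. The extremal profile turns out to be that of the Marshall-Olkin $D$-norm $(1-x)\norm\cdot_\infty+x\norm\cdot_1$. For $d\geq3$ and $0<x<1$, it is not among the profiles of Example \ref{exam:bernoulli}.

\begin{proof}[Proof of Corollary \ref{cor:disagreement}]
Suppose that $\chi_{[d]}(\bm p)=1-x$. From $\max_ip_i\leq\sum_ip_i-(d-1)\min_ip_i$ we get $\norm{\bm 1}_{\bm p}\leq1+(d-1)x$ and, thus, $J(\bm p)\geq1-F_d(x)$. By Proposition \ref{prop:champion_coupling}, every $f\geq F_d$ is a disagreement bound.

Conversely, let $f$ be a disagreement bound. There is nothing to prove at $x=0$, so let $x\in(0,1]$. Denote by $e_j$ the point mass at $j$, and put $p_i:=(1-x)e_0+xe_i$, $i\in[d]$. Then $\chi_T(\bm p)=1-x$ for $\abs T\geq2$, and $J(\bm p)=1-F_d(x)$. Let $\eps>0$ and take $\mathcal Q$ from Theorem \ref{thm:main}. Each $\bm q\in\mathcal Q$ consists of $d$ distinct distributions and satisfies $1-\chi_{[d]}(\bm q)=x$. The finitely many distributions that occur in $\mathcal Q$ therefore have a coupling with agreement probability at least $1-f(x)$ at every $\bm q\in\mathcal Q$. Extend it to a sampling scheme by using an independent champion coupling for all other distributions. Theorem \ref{thm:main} yields $1-f(x)\leq1-F_d(x)+\eps$, and we let $\eps\downarrow0$.
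\end{proof}

\begin{exam}[Pairwise close distributions]
Suppose it is only known that all total variation distances among $p_1,\dotsc,p_d$ are at most $\delta$, where $0\leq\delta\leq1/(d-1)$. Then the optimal guarantee is
\[
\frac{1-(d-1)\delta}{1+\delta}.
\]
Indeed, the distance between $p_i$ and $p_j$ is $\sum_{R\ni i,\,R\not\ni j}\tau_R$. Summing over $j$ for $i=1$ gives $\tau_{[d]}\geq1-(d-1)\delta$. Summing over all ordered pairs gives $\sum_R\abs R(d-\abs R)\tau_R\leq d(d-1)\delta$, and hence $\sum_{R\neq[d]}\tau_R\leq d\delta$. By \eqref{eq:cells}, $J(\bm p)$ is at least the stated value. Equality holds for
\[
p_i=(1-(d-1)\delta)e_0+\delta\sum_{j\in[d]\setminus\{i\}}e_j,\qquad i\in[d].
\]
\end{exam}

Theorem \ref{thm:main} concerns guarantees that hold on all finite sets and depend on $\bm p$ only through its overlap profile. It does not determine the exact optimum on a set of fixed size. Neither does it determine the optimum when the whole $D$-norm $\norm\cdot_{\bm p}$ is prescribed, unless this norm belongs to a Tawn-Molchanov model.

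\end{document}
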